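\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{Z}_{\geq 0}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cA}{\mathcal{A}}
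\newcommand{\cF}{\mathcal{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Mb}{\overline{M}}
\DeclareMathOperator{\mpt}{mpt}
\DeclareMathOperator{\mpdim}{mpdim}
\DeclareMathOperator{\mpr}{mpr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Dilations of monoids and short proofs of bounds for semigroup rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of De Stefani, Monta\~no, and N\'u\~nez-Betancourt on the regularity, depth, and pure ratio attached to a seminormal monoid. We view a pure translation as a dilation of the lattice that preserves both the monoid and its complement. Such a dilation identifies graded pieces of the \v{C}ech complex, and the bound on regularity follows with no passage to a limit.
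\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In toric settings, multiplication by an integer $m$ can do the work of the Frobenius map over a field of any characteristic. This principle underlies the vanishing theorems of Musta\c{t}\u{a} \cite{Mus} and Fujino \cite{Fuj}. De Stefani, Monta\~no, and N\'u\~nez-Betancourt \cite{DMN} applied it to a seminormal affine monoid $M\subseteq\NN^q$. They considered the set $V_m(M)$ of those $\alpha$ for which $\alpha+M$ splits off from $\frac1mM$, attached three invariants to these sets, and proved a theorem about each. In this paper we give shorter proofs of the three theorems. No result of \cite{DMN} is assumed.

Our starting point is that $w/m\in V_m(M)$ precisely when the dilation $z\mapsto mz+w$ of the lattice $\ZZ M$ maps $M$ into $M$ and $\ZZ M\setminus M$ into $\ZZ M\setminus M$ (see Definition \ref{DefPure}).

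The main theorem concerns the \emph{pure threshold} $\mpt(M)$, which is the supremum of the degrees $|\alpha|$ of the elements of all the sets $V_m(M)$. It bounds the $a$-invariants of $\kk[M]$, the regularity $\reg$ defined by local cohomology, and the regularity $\Reg$ defined by Betti numbers (see Section \ref{SecBackground}).

\begin{theoremx}[Theorem \ref{ThmReg}]\label{A}
Let $M$ be a seminormal monoid whose minimal generators have degrees $d_1,\ldots,d_u$. Then $a_i(\kk[M])\leq-\mpt(M)$ for every $i$, and
\[
\reg(\kk[M])\leq\rank(M)-\mpt(M),\qquad
\Reg(\kk[M])\leq\rank(M)+\sum_{j=1}^u(d_j-1)-\mpt(M).
\]
\end{theoremx}

The reason is as follows. If $w/m\in V_m(M)$, then the \v{C}ech complex of $\kk[M]$ is the same in degrees $z$ and $mz+w$. The top degree $a_i$ of a nonzero local cohomology module therefore satisfies $ma_i+|w|\leq a_i$, and so
\[
a_i\leq-\frac{|w|}{m-1}\leq-\left|\frac wm\right|.
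\]
The comparison of top degrees goes back to Hochster and Roberts \cite{HR}, and it was applied to $F$-pure thresholds in \cite{DN}. The inequality $ma_i+|w|\leq a_i$ also appears in \cite{DMN}, where it comes from a splitting of modules and is followed by a limit over the powers of $m$. That limit requires an approximation theorem for $\mpt(M)$, which in turn requires comparing the sets $V_m(M)$ for different $m$ \cite[3.15, 3.17, 3.21]{DMN}. Solving for $a_i$ removes all of these steps. For the Betti numbers, we replace the induction in \cite[Lemma 2.3]{DMN} with a classical extremal argument. The complete proof of Theorem \ref{A} consists of Lemmas \ref{LemReg} and \ref{LemCech} and Proposition \ref{PropCone}, and it uses only the definitions from Section \ref{SecPure}.

The second invariant is the \emph{pure dimension} $\mpdim(M)$, the dimension of the face of the cone of $M$ that is spanned by the sets $V_m(M)$.

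\begin{theoremx}[Theorem \ref{ThmDepth}]\label{B}
For every seminormal monoid $M$ we have $\depth(\kk[M])\geq\mpdim(M)$.
\end{theoremx}

The proof in \cite{DMN} studies the annihilators and the dimensions of $\Ext$ modules. We instead read the inequality above against the facets of the cone. This confines the local cohomology to degrees in which the first $\mpdim(M)$ terms of the Ishida complex vanish. The closest earlier result is due to Bruns, Li, and R\"omer \cite[Theorem 4.3]{BLR}. By an induction on monomial radical ideals, they showed that the degrees of the $i$-th local cohomology module are negatives of points on faces of dimension at most $i$. We do not use their theorem.

The third invariant, the \emph{pure ratio}, measures the growth of $|V_m(M)|$ as $m$ runs through $\cA(M)=\{m\geq2\mid\frac1mM\cap\ZZ M=M\}$.

\begin{theoremx}[Theorem \ref{ThmRatio}]\label{C}
Let $M$ be a seminormal monoid and $s=\mpdim(M)$. As $m\to\infty$ in $\cA(M)$, the quotient $|V_m(M)|/m^s$ converges to a positive rational number $\mpr(M)$.
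\end{theoremx}

In \cite{DMN} the limit is obtained from Lebesgue's density theorem, and rationality is shown for normal monoids. Here we identify $V_m(M)$ with the lattice points of a half-open polytope. This polytope is known: see \cite{WY,vK} for normal monoids, and Hering and Tucker \cite[Theorem 1.2]{HT} for seminormal monoids and $m$ a prime power. In particular, rationality already follows from \cite{HT}. Hering and Tucker derive the polytope from the structure theorem for seminormal monoids and a classification of the potential Frobenius splittings. Our derivation needs neither.

\begin{notation}
Throughout, $\kk$ is a field and $M\subseteq\NN^q$ is a nonzero affine monoid with minimal generators $\gamma_1,\ldots,\gamma_u$. We write $C=\RR_{\geq0}M$, $\Mb=\ZZ M\cap C$, and $d=\rank(M)$. The degree $|z|$ of $z\in\RR^q$ is the sum of its coordinates, and $d_j=|\gamma_j|$. We set $R=\kk[M]$ and $\m=(\bx^{\gamma_1},\ldots,\bx^{\gamma_u})$.
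\end{notation}

\section{Background}\label{SecBackground}

We collect here the textbook facts that we use. All of them hold for an arbitrary $M$.

\subsection*{Affine monoids and their cones}
Our reference is \cite[Chapters 1 and 2]{BG}. The monoid $M$ is \emph{normal} if $M=\Mb$. It is \emph{seminormal} if it contains every $z\in\ZZ M$ with $2z,3z\in M$.

Let $\sigma_1,\ldots,\sigma_r$ be the linear forms on $\RR M$ that define the facets of $C$, scaled so that $\sigma_j(\ZZ M)=\ZZ$ and $C=\{x\mid\sigma_j(x)\geq0\text{ for all }j\}$. Since $C$ is pointed, their only common zero is $0$. If a sum of two points of $C$ lies on a face, then so do both points. Conversely, let $W\subseteq M$ be a nonempty set such that, for $v,w\in M$, we have $v+w\in W$ exactly when $v,w\in W$. Then $\RR_{\geq0}W$ is a face of $C$, and its intersection with $M$ is $W$.

We have $\Mb=E+M$, where $E$ is the finite set $\ZZ M\cap\sum_j[0,1]\gamma_j$. Each element of $E$ has a positive multiple in $M$ and is a difference of two elements of $M$. Hence there exist $N\in\ZZ_{>0}$ and $c\in M$ such that
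\begin{equation}\label{EqCond}
N\Mb\subseteq M\qquad\text{and}\qquad c+\Mb\subseteq M.
\end{equation}

\subsection*{Local cohomology and regularity}
Our reference is \cite[Sections 3.5 and 3.6]{BH}. The modules $H^i_\m(R)$ are Artinian and $\ZZ M$-graded. They vanish for $i>d$, and the first nonzero one occurs at $i=\depth(R)$. They are the cohomology of the \emph{\v{C}ech complex}, whose $i$-th term is
\[
\bigoplus_{J\subseteq\{1,\ldots,u\},\ \#J=i}\kk[M-\NN\gamma_J],\qquad\text{where }\gamma_J=\sum_{j\in J}\gamma_j,
\]
and whose maps are sums of inclusions with fixed signs. They are also the cohomology of the $\ZZ M$-graded \emph{Ishida complex} \cite{Ish}, \cite[Theorem 6.2.5]{BH}, whose $i$-th term is
\begin{equation}\label{EqIshida}
\bigoplus_{G\text{ a face of }C,\ \dim G=i}\kk[M-(M\cap G)].
\end{equation}
We need the second complex only for Theorem \ref{B}, and only the shape of its terms.

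Write $R=S/I$, where $S=\kk[y_1,\ldots,y_u]$ and $y_j$ has degree $d_j$ and maps to $\bx^{\gamma_j}$. Set $\n=(y_1,\ldots,y_u)$ and $D=d_1+\cdots+d_u$. Let $(P_\bullet,\partial)$ be the minimal graded free resolution of $R$ over $S$, and let $\beta_i$ be the largest degree of a generator of $P_i$. With the convention $\sup\emptyset=-\infty$, we define
\begin{gather*}
a_i(R)=\sup\{|z|\mid H^i_\m(R)_z\neq0\},\\
\reg(R)=\max_i\{a_i(R)+i\},\qquad\Reg(R)=\max_i\{\beta_i-i\}.
\end{gather*}
Graded local duality states that $H^{u-i}_\m(R)_n$ and $\Ext^i_S(R,S)_{-n-D}$ are dual vector spaces for every $n\in\ZZ$.

The next inequality is known \cite{DS,Sym}. We prove it by the usual argument from the standard graded case (cf.\ \cite[Section 20.5]{Eis}).

\begin{lemma}\label{LemReg}
We have $\Reg(R)\leq\reg(R)+\sum_{j=1}^u(d_j-1)$.
\end{lemma}

\begin{proof}
Let $i$ be the largest index with $\beta_i-i=\Reg(R)$, so that $\beta_{i+1}\leq\beta_i$. Let $\varphi\colon P_i\to S$ be the coordinate function of a basis element of degree $\beta_i$. By minimality, $\varphi\partial$ sends each generator of $P_{i+1}$ to an element of $\n$. This element has degree at most $\beta_{i+1}-\beta_i\leq0$, so it is zero. Thus $\varphi$ is a cocycle of $\Hom_S(P_\bullet,S)$. It is not a coboundary, because coboundaries take values in $\n$. Hence $\Ext^i_S(R,S)_{-\beta_i}\neq0$, and duality gives $a_{u-i}(R)\geq\beta_i-D$. Therefore $\reg(R)\geq\beta_i-D+u-i=\Reg(R)-(D-u)$.
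\end{proof}

\section{Pure translations and dilations of the lattice}\label{SecPure}

\begin{definition}\label{DefPure}
Let $m\geq2$ be an integer and $w\in M$. We call the pair $(m,w)$ \emph{pure} if
\begin{equation}\label{EqPure}
mz+w\in M\iff z\in M\qquad\text{for every }z\in\ZZ M.
\end{equation}
We set $V_m(M)=\{w/m\mid(m,w)\text{ is pure}\}$ and $W=\bigcup_{m}mV_m(M)$. The \emph{pure threshold} and the \emph{pure dimension} of $M$ are
\[
\mpt(M)=\sup\{|w|/m\mid(m,w)\text{ is pure}\}\qquad\text{and}\qquad\mpdim(M)=\dim\RR W.
\]
Both are $-\infty$ if there is no pure pair. Note that $m\in\cA(M)$ means that $(m,0)$ is pure.
\end{definition}

\begin{remark}
These are the notions of \cite{DMN}. The implication $\Leftarrow$ in \eqref{EqPure} always holds. For $\alpha=w/m$, the implication $\Rightarrow$ reads $(\frac1mM-\alpha)\cap\ZZ M\subseteq M$, which is \cite[Definition 3.9]{DMN}. Every $z\in\ZZ M$ satisfies $z+g\in M$ for some $g\in M$, so this also says that the complement of $\alpha+M$ in $\frac1mM$ is stable under adding elements of $M$. The set $W$ is the complement in $M$ of the pure prime of \cite{DMN}.
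\end{remark}

\begin{remark}\label{RemSemi}
Seminormality serves only to ensure that pure pairs exist. Let $M$ be seminormal, take $N$ as in \eqref{EqCond}, and suppose that $z\in\ZZ M$ and $(N+1)z\in M$. Then $Nz\in M$ as well, so $nz\in M$ for all large $n$. If $n\geq1$ were the largest integer with $nz\notin M$, then $2nz,3nz\in M$ would contradict seminormality. Hence $z\in M$, and $(N+1,0)$ is pure.
\end{remark}

For the rest of the paper we assume that $M$ is seminormal. The proofs of Theorems \ref{A} and \ref{B}, in Section \ref{SecRings}, can be read at this point. What follows is preparation for Theorem \ref{C}. The first two lemmas streamline arguments from \cite[3.15, 3.26, 3.27]{DMN}.

\begin{lemma}\label{LemFace}
The cone $\cF_M:=\RR_{\geq0}W$ is a face of $C$, and $W=M\cap\cF_M$.
\end{lemma}

\begin{proof}
Let $v,w\in M$. If $(m,v+w)$ is pure, then so is $(m,w)$, because $mz+w\in M$ implies $mz+v+w\in M$. Thus $v+w\in W$ implies $v,w\in W$. Conversely, if $(n,v)$ and $(m,w)$ are pure, then composing the two dilations shows that $(mn,mv+w)$ is pure. Since $mv+w=(v+w)+(m-1)v$, the first part gives $v+w\in W$.
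\end{proof}

The proof also shows that $\cA(M)$ is closed under products, hence infinite, and that $V_m(M)=\emptyset$ for $m\notin\cA(M)$.

\begin{lemma}\label{LemCancel}
If $v\in\Mb$, $w\in W$, and $v+w\in M$, then $v\in M$. In particular, $W=\ZZ W\cap\cF_M$.
\end{lemma}

\begin{proof}
Take $N$ as in \eqref{EqCond}. Since $(N-1)w\in W$, the pair $(n,(N-1)w)$ is pure for some $n$. Write $n=kN+l$ with $0\leq l<N$. Then
\[
nv+(N-1)w=k(Nv)+l(v+w)+(N-1-l)w\in M,
\]
and so $v\in M$. This applies to every $v\in\ZZ W\cap\cF_M$, which gives the second claim.
\end{proof}

We can now list all pure pairs. The test point $z$ in the next proof is the one used for normal monoids (cf.\ \cite{HT}). Iterating the dilation moves it far from the boundary of $C$, where $M$ and $\Mb$ agree.

\begin{proposition}\label{PropPairs}
Let $m\in\cA(M)$. Then $(m,w)$ is pure if and only if $w\in W$ and $\sigma_j(w)<m$ for every $j$.
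\end{proposition}

\begin{proof}
Assume the stated conditions, and let $z\in\ZZ M$ satisfy $mz+w\in M$. Each $\sigma_j(z)$ is an integer greater than $-1$, so $z\in\Mb$. Lemma \ref{LemCancel} gives $mz\in M$, and $z\in M$ because $m\in\cA(M)$.

Conversely, let $(m,w)$ be pure, so that $w\in W$, and suppose that $\sigma_1(w)\geq m$, say. Choose $z\in\ZZ M$ with $\sigma_1(z)=-1$. After adding to $z$ a large multiple of a point of $M$ in the relative interior of the first facet, we have $\sigma_j(z)>0$ for $j\neq1$. Set $p=w/(m-1)$. Then $\sigma_j(z+p)>0$ for every $j$. The $n$-th iterate of the dilation sends $z$ to $m^n(z+p)-p$. For large $n$ this point lies in $c+\Mb\subseteq M$, with $c$ as in \eqref{EqCond}. Applying \eqref{EqPure} $n$ times gives $z\in M$, which contradicts $\sigma_1(z)=-1$.
\end{proof}

\begin{corollary}\label{CorNormal}
The monoid $M$ is normal if and only if $\mpdim(M)=d$.
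\end{corollary}

\begin{proof}
Let $M$ be normal and $w\in M$, and let $m\geq2$ exceed every $\sigma_j(w)$. As above, $mz+w\in M$ forces $z\in\Mb=M$. Hence $W=M$. Conversely, if $\cF_M=C$, then $W=M$, and Lemma \ref{LemCancel} gives $M=\Mb$.
\end{proof}

\section{Counting pure translations}

Let $s=\mpdim(M)$, and let $\vol$ be the volume on $\RR W$ for which a fundamental domain of $\ZZ W$ has volume one. When $s=0$, the point has volume one. We set
\[
\Delta=\{x\in\cF_M\mid\sigma_j(x)<1\text{ for every }j\}.
\]

\begin{theorem}\label{ThmRatio}
For every $m\in\cA(M)$ we have $V_m(M)=\frac1m\ZZ W\cap\Delta$. Consequently,
\[
\mpr(M):=\lim_{\substack{m\to\infty\\ m\in\cA(M)}}\frac{|V_m(M)|}{m^s}=\vol(\Delta)\in\QQ_{>0}.
\]
\end{theorem}

\begin{proof}
The first claim combines Proposition \ref{PropPairs} with the equality $W=\ZZ W\cap\cF_M$. The set $\Delta$ is bounded, because the $\sigma_j$ have no common zero other than $0$. It contains all points of $\cF_M$ near $0$, and it is cut out by finitely many rational linear inequalities. It is therefore an $s$-dimensional rational polytope with some faces removed. Its volume is positive and rational, and the quotients above are Riemann sums for this volume.
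\end{proof}

\begin{remark}
This also gives the more detailed statement in \cite[Theorem 4.6]{DMN}. First, by Corollary \ref{CorNormal}, the limit of $|V_m(M)|/m^d$ is positive exactly when $M$ is normal. Second, $\Delta$ is the region $B(M)$ of \cite{DMN}, that is, the union of the sets $(\alpha-\cF_M)\cap\cF_M$ over all $m$ and all $\alpha\in V_m(M)$. Each of these sets lies in $\Delta$. Conversely, for $x\in\Delta$ the set $(x+\cF_M)\cap\Delta$ has nonempty interior in $\RR W$, so it meets $\frac1m\ZZ W$ for all large $m\in\cA(M)$.
\end{remark}

\section{Regularity and depth of semigroup rings}\label{SecRings}

A pure pair cannot distinguish $z$ from $mz+w$, and neither can local cohomology.

\begin{lemma}\label{LemCech}
If $(m,w)$ is pure, then $H^i_\m(R)_z\cong H^i_\m(R)_{mz+w}$ as vector spaces, for every $z\in\ZZ M$ and every $i$.
\end{lemma}

\begin{proof}
For $g\in M$ and $n\in\NN$, condition \eqref{EqPure} gives
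\[
z+ng\in M\iff(mz+w)+mng\in M.
\]
Thus $z\in M-\NN g$ if and only if $mz+w\in M-\NN g$. Taking $g=\gamma_J$, we see that the same sets $J$ contribute a copy of $\kk$ to the \v{C}ech complex in degree $z$ and in degree $mz+w$. The maps are given by the same signs, so these two complexes of vector spaces coincide.
\end{proof}

\begin{proposition}\label{PropCone}
Let $(m,w)$ be pure, and let $\lambda$ be a linear form that is nonnegative on $C$. If $H^i_\m(R)_z\neq0$, then
\[
\lambda(z)\leq-\frac{\lambda(w)}{m-1}.
\]
Equivalently, $-z\in\frac{w}{m-1}+C$.
\end{proposition}

\begin{proof}
Let $A=\sup\{\lambda(v)\mid H^i_\m(R)_v\neq0\}$. The submodules $\bigoplus_{\lambda(v)\geq n}H^i_\m(R)_v$ form a descending chain with zero intersection in an Artinian module, so $A$ is finite. Lemma \ref{LemCech} gives $mA+\lambda(w)\leq A$, that is, $A\leq-\lambda(w)/(m-1)$. For the last claim, let $\lambda$ run through $\sigma_1,\ldots,\sigma_r$.
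\end{proof}

\begin{theorem}\label{ThmReg}
We have $a_i(R)\leq-\mpt(M)$ for every $i$. Moreover,
\[
\reg(R)\leq d-\mpt(M)\qquad\text{and}\qquad\Reg(R)\leq d+\sum_{j=1}^u(d_j-1)-\mpt(M).
\]
\end{theorem}

\begin{proof}
Apply Proposition \ref{PropCone} with $\lambda=|\cdot|$. For every pure pair $(m,w)$ we obtain $a_i(R)\leq-|w|/(m-1)\leq-|w|/m$, which is the first claim. The bound on $\reg(R)$ follows because $H^i_\m(R)=0$ for $i>d$. The bound on $\Reg(R)$ then follows from Lemma \ref{LemReg}.
\end{proof}

\begin{example}
Since $\beta_1\leq\Reg(R)+1$, the ideal $I$ is generated in degrees at most
\[
d+\sum_{j=1}^u(d_j-1)-\mpt(M)+1.
\]
This is sharp. Let $M$ be generated by $(2,0)$, $(1,1)$, and $(0,2)$. Then $\Delta=[0,1)^2$, so $\mpt(M)=2$, and $I=(y_1y_3-y_2^2)$ is generated in degree $4=2+3-2+1$. The example shows that the final $-1$ in the corresponding bound of \cite[Theorem 5.4]{DMN} should read $+1$. Theorem A of \cite{DMN} is not affected.
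\end{example}

We finish with the depth, which comes from the same proposition.

\begin{theorem}\label{ThmDepth}
We have $\mpdim(M)\leq\depth(R)$.
\end{theorem}

\begin{proof}
Let $i=\depth(R)$ and choose $z$ with $H^i_\m(R)_z\neq0$. The module \eqref{EqIshida} is then nonzero in degree $z$. Hence $z=b-g$ for some $b\in M$ and some $g$ on a face $G$ of dimension $i$. For every pure pair $(m,w)$, Proposition \ref{PropCone} gives $g=b-z\in\frac{w}{m-1}+C$. Since $G$ is a face, $w\in G$. Thus $W\subseteq G$, and $\mpdim(M)\leq i$.
\end{proof}

As in \cite{DMN}, combining Theorem \ref{ThmDepth} with Corollary \ref{CorNormal} yields Hochster's theorem \cite{Hoc} that $\kk[M]$ is Cohen--Macaulay when $M$ is normal.

\end{document}
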